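\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\JJ}{\mathbb J}
\newcommand{\F}{\mathcal F}
\newcommand{\ga}{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Hardy's Inequality and the Collision Index of Elliptic Relative Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Ou expressed the Maslov indices of an elliptic relative equilibrium with eccentricity $e$ near $1$ through a collision index and the Morse index of the central configuration. We give a short variational proof of their formulas. The collision index is the Morse index of the second variation at $e=1$, and each negative direction of the central configuration adds one negative direction at each free end of the period. Hardy's inequality shows that there are no others. One dimension count then covers the Dirichlet, Neumann and all Floquet boundary conditions. We also give short proofs of their approximation theorem for arbitrary Lagrangian subspaces, their logarithmic lower bound and their hyperbolicity criteria.
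\end{abstract}

\noindent{\bf AMS Subject Classification:} 37J25, 70F10, 70F16, 53D12

\medskip
\noindent{\bf Key Words:} collision index, Maslov index, Hardy inequality, elliptic relative equilibria, planar $n$-body problem

\section{Introduction}

Consider $n\ge3$ masses $m_i$ at positions $x_i\in\R^2$, with centre of mass at the origin and potential
\[
U=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}.
\]
Let $\mathcal E$ be the set of collision-free configurations with $\sum m_i|x_i|^2=1$. A critical point $a_0$ of $U|_{\mathcal E}$ is a central configuration. Rotating and dilating $a_0$ along a Kepler ellipse of eccentricity $e\in[0,1)$ produces a periodic solution, called an \emph{elliptic relative equilibrium} (ERE).

Meyer and Schmidt \cite{MS} removed the translations and the Keplerian variations from the linearized equation. The remaining \emph{essential part} is a Hamiltonian system in $\R^{2k}$, $k=2n-4$, written out in \eqref{ess}. It depends on $a_0$ through a symmetric $k\times k$ matrix $R$, whose eigenvalues are those of $D^2U|_{\mathcal E}(a_0)/U(a_0)$ with the rotational zero omitted. We write $\lambda_1(R)$ for the least eigenvalue and $\phi(a_0)$ for the number of negative ones. We call $a_0$ \emph{nondegenerate} if $R$ is invertible. Let $\ga_e(t)$, $t\in[0,2\pi]$, be the fundamental solution of the essential part, and $i_\omega(\ga_e)$ its Maslov-type index \cite{Lo} at a point $\omega$ of the unit circle $\U$. The ERE is \emph{hyperbolic} if $\ga_e(2\pi)$ has no eigenvalue on $\U$.

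The limit $e\to1$ was studied in four dimensions by Mart\'{\i}nez, Sam\`a and Sim\'o \cite{MSS}. After their blow up, the orbit tends to a cycle formed by two heteroclinic orbits $l_0,l_+$ between two equilibria $P_\pm$. Hu and Ou \cite{HO} treated arbitrary central configurations by index theory. We reprove their results, and Theorems 1.1--1.4 below carry the same numbers as in \cite{HO}. The first one concerns the non-hyperbolic case $\lambda_1(R)<-1/8$.

\begin{thm}\label{t1}
Let $\lambda_1(R)=-\frac18-r$ with $r>0$, and put $\hat e=(1-e^2)/2$. For all $e\in[0,1)$ and $\omega\in\U$,
\begin{equation}\label{log}
i_\omega(\ga_e)\ge\frac{2\sqrt r}{\pi}\ln\frac{\pi}{\sqrt{(4+1/r)\hat e}}-2 .
\end{equation}
In particular $i_1(\ga_e)\ge\frac{2\sqrt r}{\pi}\ln(\varepsilon^2/\sqrt{\hat e})-6$ for $\varepsilon=\frac12\min\{\frac r{2r+5},\frac18\}$, and $i_1(\ga_e)\to\infty$ as $e\to1$.
\end{thm}

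The threshold $-1/8$ appears for colliding solutions in the work of Barutello and Secchi \cite{BS}. The exact growth rate of $i_\omega$ has since been found by Hu, Portaluri and Wu \cite[Theorem D]{HPW}.

The main theorem concerns the case $\lambda_1(R)>-1/8$. Let $V_d=\R^k\oplus0$ and $V_n=0\oplus\R^k$ be the Dirichlet and Neumann subspaces, let $\mu$ be the Maslov index, and let $\pitchfork$ denote transversality. Collision nondegeneracy and the collision index $i(V_d;l_+)$ are defined in \S3.1.

\begin{thm}\label{t2}
Let $a_0$ be nondegenerate and collision nondegenerate, with $\lambda_1(R)>-1/8$. For $1-e$ small enough, $\ga_e(2\pi)V_d\pitchfork V_d$, $\ga_e(2\pi)V_n\pitchfork V_n$, and
\begin{align}
\mu(V_d,\ga_e(t)V_d,\ t\in[0,2\pi])&=k+i(V_d;l_+),\label{fd}\\
\mu(V_n,\ga_e(t)V_n,\ t\in[0,2\pi])&=2\phi(a_0)+i(V_d;l_+).\label{fn}
\end{align}
Moreover the ERE is hyperbolic, and $i_\omega(\ga_e)=\phi(a_0)+i(V_d;l_+)$ for all $\omega\in\U$.
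\end{thm}

The last sentence goes beyond \cite[Theorem 1.2]{HO}; there, the formula for $i_{\pm1}$ is obtained under a brake symmetry. Throughout, $t=0$ is the apocentre. This is the convention of the proof in \cite{HO}, where the orbit starts near $l_0$, although the coefficient is printed there as $1+e\cos t$. We show in \S4.2 that the theorem has to be read in this way.

In \cite{HO}, Theorem \ref{t2} is deduced from an approximation theorem. The orbit is cut by six sections and the system is integrated asymptotically near $P_\pm$. The indices on $l_0$ are then computed one at a time and compared through the H\"ormander index. Our proof uses none of these steps, and $l_0$ does not occur in it. We exhibit a subspace on which the second variation is negative and a subspace of complementary dimension on which it is positive. The only estimate is Hardy's inequality.

Quadratic forms at $e=1$ were used for the Lagrangian orbits by Hu, Long and Sun \cite[\S5]{HLS}. The closest argument to ours is the one given for the Euler family in \cite{HPW} and outlined in its introduction. There the period is halved by reversibility and the weak component is required to vanish at the collision end. The restricted operators are shown to converge in the norm resolvent sense, and the end value is then freed. We use the same device of fixing the negative components at the ends. We apply it to an arbitrary $R$ without symmetry, and a single weak limit takes the place of operator convergence. Hyperbolicity for invertible $R>-1/8$, when the limiting Friedrichs operator has no kernel, was proved with escape rates by Hu and Wu \cite[Corollary 9.2]{HW}, using exterior powers and matched expansions.

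As applications we recover the two criteria of \cite{HO} for minimizers.

\begin{thm}\label{t3}
If $R>0$ and $a_0$ is collision nondegenerate, the ERE is hyperbolic for $1-e$ small enough.
\end{thm}

\begin{thm}\label{t4}
If $R>I$, the ERE is hyperbolic for every $e\in[0,1)$.
\end{thm}

Section 2 fixes notation and proves Theorem \ref{t1}. The proof of Theorem \ref{t2} consists of Lemmas \ref{morse} and \ref{hardy}, Proposition \ref{coll} and \S3.2. The approximation theorem \cite[Theorem 3.3]{HO} is no longer needed for it. Since that theorem allows arbitrary Lagrangian boundary conditions, we give it a separate short proof in \S3.3. Section 4 contains the applications. No result of \cite{HO} is used.

\section{The second variation and the non-hyperbolic case}

\subsection{Reduction and blow up}

Put $\rho_e(t)=1-e\cos t$. With the true anomaly as time and $z=(p,y)\in\R^k\oplus\R^k$, the essential part is \cite{MS}
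\begin{equation}\label{ess}
\dot z=J\mathcal B_e z,\qquad
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
\mathcal B_e=\begin{pmatrix}I&-\JJ\\ \JJ&I-R/\rho_e\end{pmatrix},
\end{equation}
where $\JJ^T=-\JJ$ and $\JJ^2=-I$. That is, $\dot y+\JJ y=p$ and $\dot p+\JJ p=(R/\rho_e-I)y$. This is the Euler--Lagrange system of the form
\[
\F_e(y)=\int_0^{2\pi}\Big(|\dot y|^2+2\re\ip{\dot y}{\JJ y}+\frac{\ip{Ry}{y}}{\rho_e}\Big)dt .
\]
We consider $\F_e$ on $H^1=H^1([0,2\pi],\C^k)$ and on the subspaces
\[
H^1_0=\{y(0)=y(2\pi)=0\},\qquad H^1_\omega=\{y(2\pi)=\omega y(0)\}.
\]
Its Morse indices on $H^1_0$, $H^1_\omega$, $H^1$ are denoted by $\phi_d$, $\phi_\omega$, $\phi_n$. For functions, $\|\cdot\|$ and $\perp$ refer to $L^2$.

The blow up of \cite{MSS,HO} is the substitution
\[
q=\rho_e^{1/2},\qquad Q=-2\dot q,\qquad d\tau=dt/q,\qquad \hat z=(\hat p,\hat y)=(q^{1/2}p,\ q^{-1/2}y).
\]
It preserves $V_d$ and $V_n$. Writing $'=d/d\tau$, it gives $q'=-qQ/2$, $Q'=Q^2/2+q^2-1$ and
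\begin{equation}\label{blow}
\hat z'=J\begin{pmatrix}I&\frac Q4I-q\JJ\\ \frac Q4I+q\JJ&q^2I-R\end{pmatrix}\hat z .
\end{equation}
For $e=1$, the interval $0<t<2\pi$ becomes the line $\tau\in\R$, with $\tau=0$ at $t=\pi$. The curve $(q,Q)$ is then the orbit $l_+$, which runs from $P_-=(0,-\sqrt2)$ to $P_+=(0,\sqrt2)$. So the system on $l_+$ is just \eqref{ess} with $e=1$, and
\begin{equation}\label{norm}
|\hat z|^2\,d\tau=\big(|p|^2+|y|^2/\rho_1\big)\,dt .
\end{equation}

At $P_\pm$ put $v=\hat p\pm\frac{\sqrt2}4\hat y$. Then \eqref{blow} reads $\hat y'=v$, $v'=(R+\frac18)\hat y$. If $\lambda_1(R)>-1/8$, set $\Omega=(R+\frac18)^{1/2}$, $u=v+\Omega\hat y$ and $w=v-\Omega\hat y$, so that
\begin{equation}\label{uw}
u'=\Omega u,\qquad w'=-\Omega w .
\end{equation}
Thus $P_\pm$ is hyperbolic, and its unstable space $V_u^\pm=\{w=0\}$ is transversal to $V_d$.

\subsection{Maslov index and Morse index}

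We use the following properties of the Maslov index $\mu(V,\Lambda(t))$ of a Lagrangian path \cite{CLM,RS,LZ}. It is additive under concatenation and vanishes when $\dim V\cap\Lambda(t)$ is constant. It is invariant under homotopies that keep this dimension constant at both ends. If $\Lambda(t)$, $t\in[a,b]$, is carried by $\dot z=JB(t)z$, its crossing form $\Gamma_t$ is $\ip{B(t)z}{z}$ on $V\cap\Lambda(t)$. If all crossing forms are nondegenerate, the crossings are isolated and
\[
\mu=m^+(\Gamma_a)+\sum_{a<t<b}\operatorname{sign}\Gamma_t-m^-(\Gamma_b),
\]
where $m^\pm$ are the positive and negative indices.

The next lemma is the classical Morse index theorem on a compact interval (see \cite{Du,Lo}). We include a proof of the part needed for \eqref{fd} and \eqref{fn}.

\begin{lem}\label{morse}
For $e<1$,
\[
\mu(V_d,\ga_eV_d)=k+\phi_d,\qquad \mu(V_n,\ga_eV_n)=\phi_n,\qquad i_\omega(\ga_e)=\phi_\omega .
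\]
The nullities of $\F_e$ on $H^1_0$, $H^1$ and $H^1_\omega$ are the dimensions of $V_d\cap\ga_e(2\pi)V_d$, $V_n\cap\ga_e(2\pi)V_n$ and $\ker(\ga_e(2\pi)-\omega)$.
\end{lem}

\begin{proof}
The nullities come from integration by parts, and $i_\omega=\phi_\omega$ is in \cite[p.~172]{Lo}. Let $V$ be $V_d$ or $V_n$. Let $\ga^s$ be the fundamental solution for $\mathcal B_e-\diag(0,sI)$, which corresponds to $\F_e+s\|y\|^2$. Choose $s_0>0$ with $R/\rho_e-I+s_0I>0$.

For $s=s_0$ we have $\frac d{dt}\ip py>0$ along nonzero solutions. So the only crossing of $\ga^{s_0}(t)V$ is at $t=0$, where the crossing form is positive for $V_d$ and negative for $V_n$. The index of this path is therefore $k$ or $0$. The path $s\mapsto\ga^s(2\pi)V$, $0\le s\le s_0$, has a crossing when $-s$ is an eigenvalue of $\F_e$, with crossing form $-\|y\|^2$. Its index is $-\phi_d$ or $-\phi_n$. Homotopy invariance on the rectangle $[0,s_0]\times[0,2\pi]$ gives the two formulas.
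\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $t_0=\sqrt{(4+1/r)\hat e}$. Since $\phi_\omega\ge0$, we may assume $t_0<\pi$. For $t\ge t_0$,
\[
\rho_e(t)<2\hat e+\frac{t^2}2\le\frac{1/8+r}{1/4+r}\,t^2 .
\]
The function $\sqrt t\sin(\sqrt r\ln(t/t_0))$ solves $\ddot g+(\frac14+r)g/t^2=0$. Let $g$ be one of its arches in $[t_0,\pi]$, between consecutive zeros, extended by zero. If $\xi$ is a real unit eigenvector for $\lambda_1(R)$, then
\[
\F_e(g\xi)=\int\Big(\dot g^2-\frac{1/8+r}{\rho_e}g^2\Big)dt<\int\Big(\dot g^2-\frac{1/4+r}{t^2}g^2\Big)dt=0 .
\]
There are $\lfloor\frac{\sqrt r}\pi\ln(\pi/t_0)\rfloor$ such arches, and $t\mapsto2\pi-t$ gives as many more. Their supports do not overlap, so $i_\omega=\phi_\omega\ge\phi_d$ yields \eqref{log}. Finally, $\varepsilon\le(4+1/r)^{-1}<1$ implies $\varepsilon^2/\sqrt{\hat e}\le\pi/t_0$.
\end{proof}

\section{The collision index}

In this section $\lambda_1(R)>-1/8$.

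\subsection{The collision index as a Morse index}

The definition of the collision index rests on two standard facts about a linear Hamiltonian system on $\R$ with hyperbolic limits at $\pm\infty$ \cite{AM,HP}. Let $\Psi(\tau)$ be its fundamental solution.

\begin{itemize}
\item[(H1)] At each end, a nonzero solution either decays or grows exponentially. The values at $\tau$ of the solutions decaying at $-\infty$, respectively $+\infty$, form Lagrangian subspaces $V_u(\tau)$, respectively $V_s(\tau)$. As $\tau\to-\infty$, $V_u(\tau)$ tends to the unstable space of the limit at $-\infty$.
\item[(H2)] If a Lagrangian subspace $L$ is transversal to $V_s(0)$, then as $\tau\to+\infty$, $\Psi(\tau)L$ tends to the unstable space of the limit at $+\infty$.
\end{itemize}

Following \cite{HO}, $a_0$ is \emph{collision nondegenerate} if \eqref{blow} has no nonzero bounded solution on $l_+$, that is, $V_u(0)\pitchfork V_s(0)$. In that case $V_u(\tau)$ runs from $V_u^-$ to $V_u^+$, and the \emph{collision index} is
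\[
i(V;l_+)=\mu(V,V_u(\tau),\ \tau\in\R).
\]

We need a well-known form of Hardy's inequality.

\begin{lem}\label{hardy}
For $y\in H^1_0$ we have $\int_0^{2\pi}|y|^2/\rho_1\,dt\le8\|\dot y\|^2$.
\end{lem}

\begin{proof}
The function $g=\frac14\cot\frac t2$ satisfies $\dot g+g^2=-\frac1{8\rho_1}-\frac1{16}$. For smooth $y$ with compact support in $(0,2\pi)$,
\[
0\le\|\dot y-gy\|^2=\|\dot y\|^2+\int(\dot g+g^2)|y|^2dt .
\]
The general case follows by density and Fatou's lemma.
\end{proof}

Write $R=R_+-R_-$ with $R_\pm\ge0$ and $R_+R_-=0$. Then $R_-$ has rank $\phi(a_0)$, and $\theta:=8\|R_-\|<1$. Define
\[
X=\{y\in H^1:\ R_-y(0)=R_-y(2\pi)=0\}.
\]
Lemma \ref{hardy}, applied to $R_-^{1/2}y$, gives
\begin{equation}\label{key}
\int_0^{2\pi}\frac{\ip{R_-y}{y}}{\rho_1}\,dt\le\theta\|\dot y\|^2\qquad(y\in X).
\end{equation}
On $H^1_0$ the form $\F_1$ is bounded, by Lemma \ref{hardy}, and \eqref{key} gives
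\begin{equation}\label{gard}
\F_1(y)\ge(1-\theta)\|\dot y\|^2-2\|\dot y\|\,\|y\| .
\end{equation}
Since $H^1_0$ embeds compactly in $L^2$, the form $\F_1$ has a basis of eigenfunctions, with eigenvalues tending to $+\infty$.

Index theorems for general heteroclinic orbits are proved in \cite{HPWX}. In our case the classical argument of shrinking the interval \cite{Sm} suffices.

\begin{prop}\label{coll}
The form $\F_1$ is nondegenerate on $H^1_0$ if and only if $a_0$ is collision nondegenerate. In that case its Morse index is $i(V_d;l_+)$.
\end{prop}

\begin{proof}
For $0<b\le2\pi$, regard $H^1_0(0,b)$ as a subspace of $H^1_0$. The kernel of $\F_1$ on it consists of the solutions on $(0,b)$ that lie in $H^1_0(0,b)$. By \eqref{norm} and Lemma \ref{hardy}, a solution is of class $H^1$ near $t=0$ with $y(0)=0$ exactly when $\hat z$ is square integrable at $-\infty$. The same holds at the other end. By (H1), the kernel for $b=2\pi$ is thus the space of bounded solutions on $l_+$. This proves the first claim.

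For $b<2\pi$, the kernel has dimension $\nu(b)=\dim V_d\cap V_u(\tau(b))$. The crossing form on $V_d$ is $|\hat p|^2$, and $V_u^\pm\pitchfork V_d$. Hence there are finitely many crossings, and $i(V_d;l_+)=\sum_{0<b<2\pi}\nu(b)$.

Let $\sigma_j(b)$ be the $j$-th eigenvalue of $\F_1$ on $H^1_0(0,b)$, for $b<2\pi$. It is nonincreasing in $b$ by min--max. It is positive for small $b$, by \eqref{gard} and $\|y\|\le b\|\dot y\|$. It is also continuous: the substitution $y(t)=x(t/b)$ gives
\[
b\F_1(y)=\int_0^1\Big(|\dot x|^2+2b\re\ip{\dot x}{\JJ x}+\frac{(bs)^2}{1-\cos bs}\,\frac{\ip{Rx}{x}}{s^2}\Big)ds ,
\]
and by Hardy's inequality this form on $H^1_0(0,1)$ is norm continuous in $b$. Since $\sigma_j$ is monotone with finitely many zeros, it vanishes at most once, and changes sign there. For $b$ past the last crossing, the Morse index on $H^1_0(0,b)$ is therefore $\sum\nu$. The union of these spaces is dense in $H^1_0$, so the index on $H^1_0$ is the same.
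\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Put $\iota=i(V_d;l_+)$, and let $N\subset H^1_0$ be the span of the eigenfunctions of $\F_1$ with negative eigenvalue. By Proposition \ref{coll}, $\dim N=\iota$ and $\F_1$ is positive definite on $H^1_0\cap N^\perp$.

\medskip
\noindent{\bf Step 1.} \emph{For $1-e$ small, $\F_e$ is positive definite on $X\cap N^\perp$.}

Otherwise there are $e_j\to1$ and $y_j\in X\cap N^\perp$ with $\|y_j\|=1$ and $\F_{e_j}(y_j)\le0$. Let
\[
G(y)=\|\dot y\|^2-\int\frac{\ip{R_-y}{y}}{\rho_1}\,dt .
\]
By \eqref{key}, $G$ is a bounded nonnegative form on $X$, so it is weakly lower semicontinuous. From $\rho_e\ge e\rho_1$ and \eqref{key} we get
\begin{equation}\label{lim}
0\ge G(y_j)-\theta\Big(\frac1{e_j}-1\Big)\|\dot y_j\|^2+2\re\int\ip{\dot y_j}{\JJ y_j}\,dt+\int\frac{\ip{R_+y_j}{y_j}}{\rho_{e_j}}\,dt .
\end{equation}
The right side is at least $(1-\theta/e_j)\|\dot y_j\|^2-2\|\dot y_j\|$, so $y_j$ is bounded in $H^1$. A subsequence converges weakly in $H^1$, and uniformly, to some $y\in X\cap N^\perp$ with $\|y\|=1$. In \eqref{lim} the second term tends to $0$, the third converges, and Fatou's lemma applies to the fourth. Thus
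\[
0\ge G(y)+2\re\int\ip{\dot y}{\JJ y}\,dt+\int\frac{\ip{R_+y}{y}}{\rho_1}\,dt .
\]
In particular the last integral is finite. As $1/\rho_1$ is not integrable at either end, $R_+y$ vanishes at $0$ and $2\pi$. So does $R_-y$, and $R$ is invertible. Hence $y\in H^1_0\cap N^\perp$ and $\F_1(y)\le0$, a contradiction.

\medskip
\noindent{\bf Step 2.} \emph{A negative subspace.}

By density, $\F_1$ is negative definite on some $\iota$-dimensional space $Y$ of smooth functions supported in an interval $(\delta,2\pi-\delta)$. The same is then true of $\F_e$ for $1-e$ small. Let $E_-\subset\C^k$ be the range of $R_-$. Fix a smooth real function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[\delta,2\pi]$. There are constants $c,C>0$, independent of $e$, such that
\[
\F_e(\chi\xi)\le\Big(C-c\int\frac{\chi^2}{\rho_e}\,dt\Big)|\xi|^2\qquad(\xi\in E_-).
\]
The integral tends to $+\infty$ as $e\to1$, and the same bound holds for $\chi(2\pi-t)\xi$. The supports are disjoint, so for $1-e$ small $\F_e$ is negative definite on
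\[
Z=Y\oplus\{\chi(t)\xi+\chi(2\pi-t)\eta:\ \xi,\eta\in E_-\}.
\]

\noindent{\bf Step 3.} \emph{The count.}

Let $H$ be $H^1_0$, $H^1_\omega$ or $H^1$, and let $d$ be $0$, $\phi(a_0)$ or $2\phi(a_0)$ respectively. The negative subspace $Z\cap H$ has dimension $\iota+d$. The positive subspace $X\cap N^\perp\cap H$ has codimension at most $\iota+d$ in $H$. Hence $\F_e$ is nondegenerate on $H$, with Morse index $\iota+d$. Steps 1 and 2 do not involve $\omega$, so the range of $e$ is independent of $\omega$. Lemma \ref{morse} now gives every assertion of the theorem. \qed

\subsection{The approximation theorem}

The second heteroclinic orbit is $l_0(\tau)=(0,-\sqrt2\tanh(\tau/\sqrt2))$, running from $P_+$ to $P_-$. Let $l_0^-$ and $l_+^+$ be the halves $\tau\ge0$ of $l_0$ and $l_+$, and let $l_0^+$ and $l_+^-$ be the halves $\tau\le0$. On these halves one sets, respectively,
\[
i_+(V,L)=\mu(V,\Psi(\tau)L,\ \tau\ge0)\quad\text{for }L\pitchfork V_s(0),\qquad i_-(V)=\mu(V,V_u(\tau),\ \tau\le0).
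\]
In the language of \cite{HO}, the system is nondegenerate with respect to $L$ on $\tau\ge0$ if $L\pitchfork V_s(0)$, and on $\tau\le0$ if $L\pitchfork V_u(0)$.

For $e<1$, let $c_e(\tau)=(q,Q)$ be the periodic orbit, with $\tau=0$ at $t=0$. Let $2h$ be its period and $\hat\ga_e$ the fundamental solution of \eqref{blow} along it. As $e\to1$ we have $h\to\infty$, $c_e(0)\to l_0(0)$ and $c_e(h)\to l_+(0)$. By continuous dependence, the orbit and its linear flow converge to those of $l_0$ on bounded intervals around $0$ and $2h$, and to those of $l_+$ on bounded intervals around $h$.

\begin{thm}[{\cite[Theorem 3.3]{HO}}]\label{approx}
Let $V_0,V_1$ be Lagrangian subspaces. In each case below, for $1-e$ small, the path ends transversally to $V_1$ and has the stated index.

{\rm(i)} If $V_1\pitchfork V_u^-$, $V_0\pitchfork V_s(0;l_0)$ and $V_1\pitchfork V_u(0;l_+)$, then
\[
\mu(V_1,\hat\ga_e(\tau)V_0,\ \tau\in[0,h])=i_+(V_1,V_0;l_0^-)+i_-(V_1;l_+^-).
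\]

{\rm(ii)} If $V_1\pitchfork V_u^+$, $V_0\pitchfork V_s(0;l_+)$ and $V_1\pitchfork V_u(0;l_0)$, then
\[
\mu(V_1,\hat\ga_e(\tau)\hat\ga_e(h)^{-1}V_0,\ \tau\in[h,2h])=i_+(V_1,V_0;l_+^+)+i_-(V_1;l_0^+).
\]

{\rm(iii)} If $a_0$ is collision nondegenerate, $V_1\pitchfork V_u^\pm$, $V_0\pitchfork V_s(0;l_0)$ and $V_1\pitchfork V_u(0;l_0)$, then
\[
\mu(V_1,\hat\ga_e(\tau)V_0,\ \tau\in[0,2h])=i_+(V_1,V_0;l_0^-)+i(V_1;l_+)+i_-(V_1;l_0^+).
\]
\end{thm}

We replace the asymptotic integration of \cite{MSS,HO} by one increasing quadratic form. This is the standard invariant cone method; compare the use of attractors in a Grassmannian in \cite{AGJ}.

\begin{lem}\label{pass}
Let $V_1\pitchfork V_u^-$. Let $\Lambda_e(\tau)$ be Lagrangian paths carried by \eqref{blow} along $c_e$, with $\Lambda_e(0)\to L\pitchfork V_s(0;l_0)$ as $e\to1$. Then $\Lambda_e(h)\to V_u(0;l_+)$. For each large $T$, we have $\Lambda_e(\tau)\pitchfork V_1$ on $[T,h-T]$ once $1-e$ is small. The same holds on $[h,2h]$, with $l_0$ and $l_+$ exchanged and $V_u^+$ in place of $V_u^-$.
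\end{lem}

\begin{proof}
In the coordinates \eqref{uw} at $P_-$, put $f=\kappa|u|^2-|w|^2$. This form is positive definite on $V_u^-$, and negative definite on $V_1$ if $\kappa>0$ is small. At $P_-$ its derivative $f'=2\kappa\ip{\Omega u}u+2\ip{\Omega w}w$ is positive definite. So there are $c,\delta>0$ such that $f'\ge c|\hat z|^2$ whenever $(q,Q)$ lies in the box
\[
O=\{|q|<\delta,\ |Q+\sqrt2|<\delta\}.
\]

For large $T$, the points $l_0(T)$ and $l_+(\tau)$, $\tau\le-T$, lie in $O$, and by (H2) $f$ is positive definite on $\Psi(T)L$. For $1-e$ small it follows that $c_e(T),c_e(h-T)\in O$ and that $f$ is positive definite on $\Lambda_e(T)$. On $[0,h]$, $q$ is monotone, $Q$ has constant sign, and
\[
Q^2=2-q^2-\frac{1-e^2}{q^2}
\]
is less than $2$ and concave in $q^2$. Hence $c_e$ stays in $O$ throughout $[T,h-T]$. On this interval $f$ remains positive definite on $\Lambda_e(\tau)$, and so $\Lambda_e(\tau)\pitchfork V_1$.

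Let $L'$ be a limit point of $\Lambda_e(h)$, and let $\hat z$ be a solution on $l_+$ with $\hat z(0)\in L'$. For fixed $\tau\le-T$ we eventually have $h+\tau\in[T,h-T]$, so $f(\hat z(\tau))\ge0$. Therefore
\[
c\int_{-\infty}^{-T}|\hat z|^2d\tau\le f(\hat z(-T))<\infty ,
\]
and $L'=V_u(0;l_+)$ by (H1). The Lagrangian Grassmannian is compact, so $\Lambda_e(h)\to V_u(0;l_+)$. The argument at $P_+$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
For (iii), put $\Lambda_e=\hat\ga_eV_0$. By Lemma \ref{pass}, $\Lambda_e(h)\to V_u(0;l_+)$, which is transversal to $V_s(0;l_+)$. So the lemma applies again and gives $\Lambda_e(2h)\to V_u(0;l_0)\pitchfork V_1$.

Fix $T$ large enough for both applications, and so large that the paths defining the three indices on the right have no crossing for $|\tau|\ge T$. For $1-e$ small, the intervals $[T,h-T]$ and $[h+T,2h-T]$ contribute nothing. On $[0,T]$, $[h-T,h+T]$ and $[2h-T,2h]$, the path $\Lambda_e$ converges uniformly, after translation, to those three paths cut off at $|\tau|=T$. The first piece always starts at $V_0$, and all other endpoints are transversal to $V_1$. By homotopy invariance the indices agree for $1-e$ small, which proves (iii). Parts (i) and (ii) follow in the same way from a single application of the lemma.
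\end{proof}

\section{Applications}

\subsection{Minimal central configurations}

Theorem \ref{t3} is the case $\phi(a_0)=0$ of Theorem \ref{t2}.

\begin{proof}[Proof of Theorem \ref{t4}]
We use the ground state substitution given by $\rho_e$; compare \cite{HLS}. The function $g=\dot\rho_e/\rho_e$ vanishes at $0$ and $2\pi$, and $\dot g+g^2=1/\rho_e-1$. Integration by parts gives
\begin{equation}\label{sq}
\F_e(y)=\|\dot y+\JJ y-gy\|^2+\int_0^{2\pi}\frac{\ip{(R-I)y}{y}}{\rho_e}\,dt\qquad(y\in H^1).
\end{equation}
If $R>I$, the form is positive definite on every $H^1_\omega$, and Lemma \ref{morse} shows that the ERE is hyperbolic.
\end{proof}

\subsection{Lagrangian orbits and the origin of time}

The indices $i_\omega$, hyperbolicity and the collision index do not depend on where the period begins. We show that \eqref{fn} does.

For the equilateral triangle with mass parameter $\beta\in(0,9]$ one has \cite{MS,HLS}
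\[
R_\beta=\tfrac12\diag\big(3+\sqrt{9-\beta},\ 3-\sqrt{9-\beta}\big),\qquad \JJ(y_1,y_2)=(-y_2,y_1).
\]
In the Kepler case $\beta=0$ it is known that $i_1(\ga_e)=0$ \cite{HS}, so $\F_e\ge0$ on $H^1_0$. For $\beta=9$, \eqref{sq} gives $\F_e\ge\frac14\|y\|^2$. Since $R_\beta$ is a convex combination of $R_0$ and $R_9$, we get $\F_e\ge c_\beta\|y\|^2$ on $H^1_0$ with $c_\beta>0$ for $\beta>0$. This bound passes to $e=1$ by dominated convergence. By Proposition \ref{coll}, these configurations are collision nondegenerate with $i(V_d;l_+)=0$. So the right side of \eqref{fn} is $0$.

Now start at the pericentre, that is, replace $\rho_e$ by $1+e\cos t$. Define $y\in H^1$ by $y=0$ on $[\pi,2\pi]$ and
\[
y_1=(1+\cos t)(\sin t-1),\qquad \dot y_2=-2(y_1+1)\qquad\text{on }[0,\pi].
\]
As $(\beta,e)\to(0,1)$, the value of the form at $y$ tends to
\[
\int_0^\pi\Big(\dot y_1^2+\frac{3y_1^2}{1+\cos t}-4(y_1+1)^2\Big)dt=\frac{3\pi}2-8<0 .
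\]
The proof of Lemma \ref{morse} applies to this coefficient as well. Hence the left side of \eqref{fn} would be at least $1$ for small $\beta$ and $e$ near $1$. Theorem \ref{t2} must therefore be read with the origin at the apocentre.

\end{document}
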